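\documentclass{amsart}
\usepackage{amssymb}

\title[Nilpotent genus and higher finiteness]{Nilpotent genus, Grothendieck pairs, and higher finiteness properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\G{\Gamma}
\def\wh{\widehat}
\def\F{\mathrm{F}}
\def\FP{\mathrm{FP}}
\def\Hom{\mathrm{Hom}}
\def\<{\langle}
\def\>{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}

\begin{document}

\begin{abstract}
Bridson and Reid showed that the nilpotent quotients of a residually torsion-free-nilpotent group do not detect finite presentability, finite generation of $H_2$, or solvability of the conjugacy problem. We extend their theorem to groups with higher finiteness properties.
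(i) For all $1\le m<\infty$ and $1\le n\le\infty$ there is an inclusion $P\hookrightarrow D$ of residually torsion-free-nilpotent groups, of finiteness lengths $m$ and $n$, that induces isomorphisms of profinite completions and of all lower central quotients.
(ii) Solvability of the conjugacy problem can vary within a nilpotent genus even among groups with finite $2$-dimensional classifying spaces.
(iii) There is a Grothendieck pair in which both groups have finite classifying spaces.
The main tool for (i) is a higher Rips construction: every group of type $\F_{n+1}$ is the quotient of a residually torsion-free-nilpotent group of type $\F$ by a normal subgroup of type $\F_n$.
\end{abstract}

\maketitle

\section{Introduction}

A proper subgroup of a residually finite group can have exactly the same finite and nilpotent quotients as the group itself. The standard examples are fibre products and kernels of Rips constructions. These have limited finiteness properties, and one might hope that the phenomenon disappears among groups whose classifying spaces are finite in a large enough range of dimensions. We shall show that it does not.

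First we fix our terms. The lower central series of $\G$ is written $(\G_c)$. Residually nilpotent groups $\G$ and $\Lambda$ have the same {\em nilpotent genus} if $\G/\G_c\cong\Lambda/\Lambda_c$ for every $c$. A {\em Grothendieck pair} is a proper inclusion $P\hookrightarrow\G$ of finitely generated residually finite groups that induces an isomorphism $\wh P\to\wh\G$ of profinite completions. A group has {\em type $\F_n$} if it has a classifying space with finite $n$-skeleton, and {\em type $\F$} if it has a finite classifying space. Thus $\F_1$ means finitely generated and $\F_2$ means finitely presented. The {\em finiteness length} of a group is the supremum of the $n$ for which it has type $\F_n$.

Answering questions of Baumslag \cite{Ba05}, Bridson and Reid \cite[Theorem A]{BR} constructed three pairs of finitely generated, residually torsion-free-nilpotent groups, each pair lying in a single nilpotent genus. In the first, only one of the groups is finitely presented. In the second, both are finitely presented but only one has a solvable conjugacy problem. In the third, only one has finitely generated second homology. All three are Grothendieck pairs. These results concern dimensions $1$ and $2$, and they suggest the following problems.

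\begin{problem}\label{p1}
Which finiteness lengths can the two groups in a Grothendieck pair of residually torsion-free-nilpotent groups have?
\end{problem}

\begin{problem}\label{p2}
Among residually torsion-free-nilpotent groups of type $\F$, does the nilpotent genus determine whether the conjugacy problem is solvable?
\end{problem}

\begin{problem}\label{p3}
Is there a Grothendieck pair in which both groups have type $\F$?
\end{problem}

Our main theorem says that when the subgroup has finite length, there is no constraint at all in Problem \ref{p1}.

\begin{letterthm}\label{A}
Let $1\le m<\infty$ and $1\le n\le\infty$. There is a Grothendieck pair $P\hookrightarrow D$ of residually torsion-free-nilpotent groups such that:
\begin{enumerate}
\item $P/P_c\to D/D_c$ is an isomorphism for every $c$;
\item $P$ has type $\F_m$ and $H_{m+1}(P,\Q)$ is infinite dimensional;
\item if $n<\infty$ then $D$ has type $\F_n$ and $H_{n+1}(D,\Q)$ is infinite dimensional, while if $n=\infty$ then $D$ has type $\F$.
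\end{enumerate}
\end{letterthm}

The single case $(m,n)=(1,\infty)$ contains parts (1) and (3) of \cite[Theorem A]{BR}, as well as \cite[Theorem B]{BR}. The next result strengthens part (2), replacing finite presentability by type $\F$.

\begin{letterthm}\label{B}
There is an inclusion $H\hookrightarrow\Lambda$ of residually torsion-free-nilpotent groups, both with finite $2$-dimensional classifying spaces, such that $H/H_c\to\Lambda/\Lambda_c$ is an isomorphism for every $c$, and the conjugacy problem is solvable in $\Lambda$ but not in $H$. Moreover $\wh H\cong\wh\Lambda$.
\end{letterthm}

Here the isomorphism $\wh H\cong\wh\Lambda$ is not induced by the inclusion, so Problem \ref{p3} needs a different idea. We solve it with an explicit example.

\begin{letterthm}\label{C}
For each prime $p$ there is a residually-$p$ group $\G$, with six generators, six relations and a finite $3$-dimensional classifying space, that has an injective endomorphism $\phi$ for which $\phi(\G)\hookrightarrow\G$ is a Grothendieck pair.
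\end{letterthm}

These last groups are residually nilpotent, but they are not residually torsion-free-nilpotent. We leave open whether Theorem \ref{A} holds for $m=\infty$.

The proof of Theorem \ref{A} rests on a new version of the Rips construction. Rips \cite{Rips} wrote each finitely presented group as the quotient of a hyperbolic group by a finitely generated normal subgroup, and \cite{BR} uses the residually finite version due to Haglund and Wise \cite{HW}. By giving up hyperbolicity we gain control of the kernel in every dimension.

\begin{letterthm}\label{D}
Let $n\ge0$. For every group $Q$ of type $\F_{n+1}$ there is a short exact sequence $1\to N\to\G\to Q\to1$ in which $\G$ is residually torsion-free-nilpotent of type $\F$, and $N$ has type $\F_n$.
\end{letterthm}

Section 2 collects facts about completions and introduces a family of semidirect products. Section 3 develops the homological criteria used to prove Theorem \ref{D} in Section 4. Theorems \ref{A}, \ref{B} and \ref{C} are proved in Sections 5, 6 and 7.

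The closest earlier work is as follows. Platonov and Tavgen \cite{PT} found the first Grothendieck pairs, and Bridson and Grunewald \cite{BG} the first finitely presented ones. We know of no earlier construction that gives subgroups of type $\F_m$ for all $m$. Lubotzky \cite{Lu} showed that groups with isomorphic profinite completions can have arbitrarily chosen finiteness lengths. His isomorphisms are abstract ones, and his groups are not residually torsion-free-nilpotent. Bridson \cite{Br20} prescribed the second homology of the subgroup in a Grothendieck pair. Echtler \cite{Ec} made $H_n$ of the subgroup infinitely generated for any $n\ge2$ by multiplying by a free abelian group, so in his examples $H_2$ is already infinitely generated.

Several ideas in our proofs come from elsewhere. The semidirect products of Section 2 generalise Miller's free-by-free groups \cite{Mi}, as interpreted in \cite{BMV}. The way in which relations become redundant in Section 4 is a form of Higman's rope trick \cite{Hi61}; see \cite{BM} for recent higher analogues of Higman's embedding theorem. We also use the symmetric case of the $n$-$(n+1)$-$(n+2)$ Theorem of Cohen and Shusterman \cite{CS}, and we include a short proof of that case. In \cite[\S7]{CS} they too improve kernels by iterated HNN extensions, but their groups contain the quotient $Q$ and so cannot be residually finite for the $Q$ that concern us.

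\section{Completions and Residual Properties}

\subsection{Comparing completions}
We use the following known results. For (1) see \cite{BG} and \cite[Proposition 3.3]{BR}. Item (2) is \cite[Proposition 3.4]{BR}, and (3) is due to Stallings \cite{St}.

\begin{proposition}\label{known}
\begin{enumerate}
\item Let $1\to N\to\G\to Q\to1$ be an exact sequence of finitely generated groups. If $Q$ is finitely presented, $\wh Q=1$ and $H_2(Q,\Z)=0$, then $\wh N\to\wh\G$ is an isomorphism.
\item A Grothendieck pair induces isomorphisms of all lower central quotients.
\item So does any homomorphism that is bijective on $H_1(-,\Z)$ and surjective on $H_2(-,\Z)$.
\end{enumerate}
\end{proposition}

\subsection{A family of semidirect products}
Given homomorphisms $\alpha,\beta:K\to\G$, let $K$ act on the free product $\G*\<a\>$ by fixing $\G$ pointwise and setting $k\cdot a=\alpha(k)^{-1}a\beta(k)$. Define
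$$E(\alpha,\beta)=(\G*\<a\>)\rtimes K.$$
In this group $\G$ commutes with $K$, and the action on $a$ can be rewritten as
\begin{equation}\label{hnn}
a^{-1}\,\alpha(k)k\,a=\beta(k)k\qquad(k\in K).
\end{equation}
So $E(\alpha,\beta)$ is also the HNN extension of $\G\times K$ in which the stable letter $a$ conjugates the graph of $\alpha$ to the graph of $\beta$.

\begin{lemma}\label{rtfn}
If $\G$ and $K$ are residually torsion-free-nilpotent of type $\F$, then so is $E(\alpha,\beta)$.
\end{lemma}

\begin{proof}
The vertex and edge groups of the HNN extension have type $\F$, hence so does $E(\alpha,\beta)$.

An element outside $G=\G*\<a\>$ survives in a torsion-free nilpotent quotient of $K$. By a theorem of Mal'cev \cite{Mal}, free products of residually torsion-free-nilpotent groups are residually torsion-free-nilpotent. So a non-trivial $g\in G$ survives in the rational Mal'cev completion $\exp\mathfrak g$ of some $G/G_c$.

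The action of $K$ on $H_1(G,\Q)$ is trivial on the subspace $H_1(\G,\Q)$ and on the quotient by it. The lower central factors of $\mathfrak g$ are quotients of tensor powers of $H_1(G,\Q)$. Therefore $K$ acts on $\mathfrak g$ through a unipotent algebraic group $U$ of automorphisms. The group $\exp\mathfrak g\rtimes U(\Q)$ is unipotent, hence torsion-free and nilpotent, and $E(\alpha,\beta)$ maps to it without killing $g$.
\end{proof}

\section{Criteria for Higher Finiteness}

We use freely that extensions preserve type $\F_n$, and that a finitely presented group of type $\FP_n$ has type $\F_n$.

Call a directed system $A=(A_\lambda)$ of $G$-modules {\em null} if its direct limit is zero, and put
$$h^i(G,A)=\varinjlim H^i(G,A_\lambda).$$
The Bieri--Eckmann criterion \cite[Theorem 1.3]{Bi} states that $G$ has type $\FP_n$ if and only if $h^i(G,A)=0$ for all $i\le n$ and all null systems $A$. If $C$ is normal in $G$, the fixed submodules form a null system $A^C$ of $G/C$-modules.

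\begin{lemma}\label{lhs}
Let $1\to N\to G\to Q\to1$ be exact, with $N$ of type $\FP_n$, and let $A$ be a null system of $G$-modules.
\begin{enumerate}
\item Restriction $h^{n+1}(G,A)\to h^{n+1}(N,A)^G$ is injective if $Q$ has type $\FP_{n+1}$, and bijective if $Q$ has type $\FP_{n+2}$.
\item Inflation $h^{n+1}(Q,A^N)\to h^{n+1}(G,A)$ is injective if $Q$ has type $\FP_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The direct limit of the Lyndon--Hochschild--Serre (LHS) spectral sequences converges to $h^*(G,A)$ and has $E_2^{ij}=\varinjlim H^i(Q,H^j(N,A_\lambda))$. For $j\le n$ the $Q$-modules $H^j(N,A_\lambda)$ form a null system. Thus $E_2^{ij}=0$ whenever $j\le n$ and $Q$ has type $\FP_i$.

If $Q$ has type $\FP_{n+1}$, the only term of total degree $n+1$ that can be non-zero is $E_2^{0,n+1}$. It equals $h^{n+1}(N,A)^G$ because $Q$ is finitely generated. If $Q$ has type $\FP_{n+2}$, all differentials leaving this term have zero target. This proves (1). The differentials arriving at $E^{n+1,0}$ start at terms with $i+j=n$, and these vanish if $Q$ has type $\FP_n$. This proves (2).
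\end{proof}

\begin{lemma}\label{left}
Let $N$ have type $\FP_n$.
\begin{enumerate}
\item An inclusion $A'\subset A$ of null systems of $N$-modules induces an injection $h^{n+1}(N,A')\to h^{n+1}(N,A)$.
\item If $C$ is finitely generated and $A$ is a null system of $(N\times C)$-modules, this injection identifies $h^{n+1}(N,A^C)$ with $h^{n+1}(N,A)^C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a free $\Z N$-resolution $X_*\to\Z$ that is finitely generated in degrees at most $n$, and let $Z$ be the image of $X_{n+1}\to X_n$. There are natural exact sequences
$$\Hom_N(X_n,A_\lambda)\to\Hom_N(Z,A_\lambda)\to H^{n+1}(N,A_\lambda)\to0.$$
The first term has direct limit zero, so $h^{n+1}(N,A)=\varinjlim\Hom_N(Z,A_\lambda)$. This gives (1). In (2), the group $C$ acts by composition on the target. If the class of $f:Z\to A_\lambda$ is fixed by the finitely many generators of $C$, then after increasing $\lambda$ the map $f$ is itself fixed by them, and so takes values in $A_\lambda^C$.
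\end{proof}

\subsection{Fibre products}
The {\em fibre product} of an epimorphism $\pi:\G\to Q$ is the group $\{(x,y)\in\G\times\G:\pi(x)=\pi(y)\}$. The following is a special case of the main result of \cite{CS}.

\begin{proposition}[Cohen--Shusterman]\label{fibre}
Let $1\to N\to\G\to Q\to1$ be exact, with $N$, $\G$ and $Q$ of types $\F_n$, $\F_{n+1}$ and $\F_{n+2}$ respectively. Then the fibre product $P$ has type $\F_{n+1}$.
\end{proposition}

\begin{proof}
If $n=0$, then $P$ is generated by the diagonal and the elements $(r,1)$, where $r$ runs over a finite normal generating set for $N$.

Let $n\ge1$. Finite presentability of $P$ is the 1-2-3 Theorem of \cite{BBMS}, which is the case $n=1$ of the proposition. Identify $N$ with $N\times1$ and put $C=1\times N$. Both $P/N$ and $P/C$ are isomorphic to $\G$. In particular $P$ has type $\FP_n$. For a null system $A$ of $P$-modules we have
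$$h^{n+1}(P,A)\hookrightarrow h^{n+1}(N,A)^P=h^{n+1}(N,A^C)^{\G}\cong h^{n+1}(\G,A^C)=0.$$
The injection is Lemma \ref{lhs}(1) for $N\lhd P$, the equality is Lemma \ref{left}(2), and the isomorphism is Lemma \ref{lhs}(1) for $N\lhd\G=P/C$. So $P$ has type $\FP_{n+1}$.
\end{proof}

\section{A Higher Rips Construction}

The next proposition raises the finiteness length of a kernel by one.

\begin{proposition}\label{step}
Let $n\ge0$, let $\pi:\G\to Q$ be an epimorphism whose kernel $N$ has type $\F_n$, and let $P$ be its fibre product. Let $(\alpha,\beta):K\to P$ be an epimorphism, where $K$ has type $\F$ and the kernel $M$ has type $\F_n$. Then $\pi$ extends to an epimorphism $E(\alpha,\beta)\to Q$ whose kernel $N'$ has type $\F_{n+1}$.
\end{proposition}

\begin{proof}
Send $a$ and $K$ to $1$. This respects \eqref{hnn} because $\pi\alpha=\pi\beta$. The graph of $\alpha$ maps onto $Q$, so $N'$ is transitive on the edges and on the vertices of the Bass--Serre tree. As $a\in N'$, it follows that $N'$ is the HNN extension
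\begin{equation}\label{ker}
N'=\<N\times K,\ a\mid a^{-1}\alpha(k)k\,a=\beta(k)k\ \ (k\in L)\>,
\end{equation}
where $L\le K$ is the preimage of $N\times N$. The group $L$ is an extension with kernel $M$ and quotient $N\times N$, so it has type $\F_n$. Hence $N'$ has type $\F_n$.

\smallskip\noindent{\em Finite generation.}
Given $\nu\in N$, choose $k\in K$ mapping to $(\nu,1)$. Then $\nu=aka^{-1}k^{-1}$. So $K$ and $a$ generate $N'$, which settles the case $n=0$. From now on $n\ge1$.

\smallskip\noindent{\em Finite presentation.}
Let $\nu_1,\dots,\nu_d$ generate $N$, and choose $k_i\in K$ mapping to $(\nu_i,1)$. Take a finite generating set for $L$ that contains the $k_i$ and a generating set for $M$. By \eqref{ker}, the group $N'$ is defined by:
\begin{itemize}
\item[(a)] the relations of a finite presentation of $K$;
\item[(b)] relations saying that the $\nu_i$ commute with the generators of $K$;
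\item[(c)] one HNN relation for each generator of $L$, which reads $a^{-1}\nu_ik_ia=k_i$ for $k_i$, and $a^{-1}\mu a=\mu$ for a generator $\mu$ of $M$;
\item[(d)] the relations $r(\nu_1,\dots,\nu_d)=1$ of $N$.
\end{itemize}
Only the last family can be infinite, and we claim that it follows from the others. For $r$ as in (d), relations (b) and (c) give
$$a^{-1}\,r(\nu_1,\dots,\nu_d)\,r(k_1,\dots,k_d)\,a=r(k_1,\dots,k_d).$$
The element $r(k_1,\dots,k_d)$ of $K$ lies in $M$, so by (a) and (c) it commutes with $a$. The claim follows.

\smallskip\noindent{\em Type $\FP_{n+1}$.}
Let $A$ be a null system of $N'$-modules and let $\xi\in h^{n+1}(N',A)$. We must prove that $\xi=0$. The edge group of \eqref{ker} has type $\FP_n$, so by the Mayer--Vietoris sequence it is enough to prove that $\xi$ vanishes on $N\times K$.

The restriction of $\xi$ to $N$ is $K$-invariant, so by Lemma \ref{left}(2) it comes from a class $\eta\in h^{n+1}(N,A^K)$. The inflation of $\eta$ along $N\times K\to N$ has the same restriction to $N$ as $\xi$ does. By Lemma \ref{lhs}(1), this inflation equals $\xi|_{N\times K}$. It remains to show that $\eta=0$.

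Consider the subgroup
$$\Delta=\{\alpha(k)k:k\in\ker\beta\}\le N\times K.$$
By \eqref{ker} we have $a^{-1}\Delta a\le K$. Since $h^{n+1}(K,A)=0$ and inner automorphisms act trivially on cohomology, $\xi|_\Delta=0$.

On the other hand, the projection $\Delta\to N$ is onto with kernel $M$. Let $N=\Delta/M$ act on $A^M$ through $\Delta$. On the subsystem $A^K$ this agrees with the original action of $N$. Thus $\xi|_\Delta$ is the image of $\eta$ under
$$h^{n+1}(N,A^K)\longrightarrow h^{n+1}(N,A^M)\longrightarrow h^{n+1}(\Delta,A).$$
The first arrow is injective by Lemma \ref{left}(1). The second is injective by Lemma \ref{lhs}(2), because $M$ and $N$ have type $\FP_n$. Hence $\eta=0$.
\end{proof}

\subsection{Proof of Theorem \ref{D}}
We induct on $n$, treating all groups $Q$ at once. For $n=0$, take $\G$ to be free of finite rank.

Assume the theorem for $n$, and let $Q$ have type $\F_{n+2}$. The inductive hypothesis provides a residually torsion-free-nilpotent group $\G$ of type $\F$ and an epimorphism $\G\to Q$ with kernel of type $\F_n$. By Proposition \ref{fibre} its fibre product $P$ has type $\F_{n+1}$. We can therefore apply the inductive hypothesis a second time, with $P$ in place of $Q$. This provides a residually torsion-free-nilpotent group $K$ of type $\F$ and an epimorphism $(\alpha,\beta):K\to P$ with kernel of type $\F_n$.

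By Lemma \ref{rtfn}, $E(\alpha,\beta)$ is residually torsion-free-nilpotent of type $\F$. By Proposition \ref{step}, it maps onto $Q$ with kernel of type $\F_{n+1}$. \qed

\section{Finiteness Length and Nilpotent Genus: Problem \ref{p1}}

With Theorem \ref{D} available, the strategy of \cite[\S6]{BR} can be carried out in every dimension. We place an infinite-dimensional homology group in $Q$ and transfer it to the kernel.

\subsection{Transferring homology}

\begin{lemma}\label{ss}
Let $1\to N\to G\to Q\to1$ be exact. Suppose that $Q$ has type $\F_k$, that $H_{k+1}(Q,\Q)$ is infinite dimensional, and that $H_j(N,\Q)$ is finite dimensional for $j\le k$. Then $H_{k+1}(G,\Q)$ is infinite dimensional.
\end{lemma}

\begin{proof}
In the LHS spectral sequence, the differentials leaving $E^2_{k+1,0}=H_{k+1}(Q,\Q)$ land in subquotients of the spaces $H_i(Q,H_j(N,\Q))$ with $i+j=k$. These are finite dimensional. So $E^\infty_{k+1,0}$, which is a quotient of $H_{k+1}(G,\Q)$, is infinite dimensional.
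\end{proof}

\subsection{A chain of groups without finite quotients}
For $k\ge1$, take the product of $k+1$ free groups of rank $2$, and let $B_k$ be the kernel of the map to $\Z$ that sends every basis element to $1$. These are the Stallings--Bieri groups. The group $B_k$ has type $\F_k$, and $H_{k+1}(B_k,\Q)$ is infinite dimensional \cite{Bi}. It is residually torsion-free-nilpotent, and $B_k<B_{k+1}$.

We also need Higman's group $J$ \cite{Hi51}. It is infinite and acyclic, it has a finite $2$-dimensional classifying space \cite{DV}, and $\wh J=1$.

\begin{proposition}\label{chain}
For each $m\ge1$ there are groups $Q_1\le\dots\le Q_{m+1}$ with $H_2(Q_{m+1},\Z)=0$ such that each $Q_k$ has type $\F_k$, has no non-trivial finite quotients, and has $H_{k+1}(Q_k,\Q)$ infinite dimensional.
\end{proposition}

\begin{proof}
Choose a finite set $\Sigma\subset B_{m+1}\smallsetminus\{1\}$ such that $\Sigma\cap B_k$ generates $B_k$ for each $k\le m+1$. Form $T_k$ from $B_k$ by amalgamating one copy $J_g$ of $J$ for each $g\in\Sigma\cap B_k$, identifying $g$ with a fixed non-trivial element of $J$. Normal forms show that $T_1\le\dots\le T_{m+1}$. The group $T_k$ has type $\F_k$ and is generated by its subgroups $J_g$. The edge groups are infinite cyclic, so the Mayer--Vietoris sequence embeds $H_{k+1}(B_k,\Q)$ in $H_{k+1}(T_k,\Q)$.

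The group $T_{m+1}$ is perfect and finitely presented. Let $Q$ be its universal central extension. Then $H_1(Q,\Z)=H_2(Q,\Z)=0$, and the kernel of $Q\to T_{m+1}$ is the finitely generated abelian group $H_2(T_{m+1},\Z)$. As $J$ is acyclic, each $J_g$ lifts to $Q$. Let $Q_k$ be generated by the lifts with $g\in\Sigma\cap B_k$. Then $\wh{Q_k}=1$. Since $Q$ is perfect and is the product of $Q_{m+1}$ with a central subgroup, $Q_{m+1}=Q$.

Finally, $Q_k$ maps onto $T_k$ with finitely generated abelian kernel. So it has type $\F_k$, and $H_{k+1}(Q_k,\Q)$ is infinite dimensional by Lemma \ref{ss}.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
Theorem \ref{D} gives an exact sequence
$$1\to N\to\G\to Q_{m+1}\to1$$
with $\G$ residually torsion-free-nilpotent of type $\F$ and $N$ of type $\F_m$. By Proposition \ref{known}(1), $N\hookrightarrow\G$ is a Grothendieck pair. The spaces $H_{m+2}(\G,\Q)$ and $H_j(N,\Q)$ for $j\le m$ are finite dimensional. So Lemma \ref{ss}, with $k=m+1$, forces $H_{m+1}(N,\Q)$ to be infinite dimensional.

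If $n=\infty$, take $P=N$ and $D=\G$.

If $m<n<\infty$, take $P=N\times B_n$ and $D=\G\times B_n$. Profinite completion commutes with finite direct products, so this is a Grothendieck pair. The groups have types $\F_m$ and $\F_n$, and they retract onto $N$ and $B_n$ respectively, which gives the assertions about homology.

If $n\le m$, take $P=N$ and let $D\le\G$ be the preimage of $Q_n$. Then $D$ has type $\F_n$, and $H_{n+1}(D,\Q)$ is infinite dimensional by Lemma \ref{ss}. The map $\wh N\to\wh D$ is injective because its composite with $\wh D\to\wh\G$ is. It is surjective because $D/N=Q_n$ has no non-trivial finite quotients. As $Q_n\ne1$, we again have a Grothendieck pair.

In each case item (1) follows from Proposition \ref{known}(2). \qed

\section{Conjugacy in Dimension Two: A Solution to Problem \ref{p2}}

In this section we prove Theorem \ref{B}. The groups are semidirect products of free groups of finite rank. The source of undecidability is that of \cite{Mi} and \cite{BMV}, and we compare profinite completions using Gasch\"utz's lemma, as Piwek does in \cite{Pi}.

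\subsection{The groups}
Let $Q$ be a finitely presented group with unsolvable word problem and no non-trivial finite quotients \cite{Br11}. Write $Q=F/R$ with $F$ free of finite rank, put $D=F\times F$, and let $M<D$ be the fibre product, which is finitely generated. Since $M$ contains $R\times R$, and $Q\times Q$ is perfect and has no non-trivial finite quotients, $M$ is dense in $\wh D$ and $M[D,D]=D$.

Choose a free group $K$ with basis $x_1,\dots,x_d$ and an epimorphism $\rho=(\alpha,\beta):K\to D$ that sends some initial segment $x_1,\dots,x_e$ to a generating set for $M$. Put $z_i=x_i$ for $i\le e$. For $i>e$ choose $z_i\in x_i[K,K]$ with $\rho(z_i)\in M$. Then $K_0=\<z_1,\dots,z_d\>$ is free of rank $d$, the map $H_1(K_0,\Z)\to H_1(K,\Z)$ is an isomorphism, and $\rho(K_0)=M$. With $G=F*\<a\>$, define
$$H=G\rtimes K_0\ \le\ \Lambda=G\rtimes K=E(\alpha,\beta).$$
Both groups have finite $2$-dimensional classifying spaces. They are residually torsion-free-nilpotent by Lemma \ref{rtfn}. Note that $K$ acts on $G$ through $D$, with $(u,v)\in D$ sending $a$ to $u^{-1}av$.

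\subsection{Their completions}
The $K$-module $V=H_1(G,\Z)$ is an extension of two trivial modules, so $H_*(K_0,V)\to H_*(K,V)$ is an isomorphism by the five lemma. The LHS spectral sequence then shows that $H\hookrightarrow\Lambda$ is an isomorphism on integral homology. By Proposition \ref{known}(3), it induces isomorphisms $H/H_c\to\Lambda/\Lambda_c$.

As $G$ is finitely generated, $\wh H=\wh G\rtimes\wh{K_0}$ and $\wh\Lambda=\wh G\rtimes\wh K$, and both actions factor through $\wh D$. Gasch\"utz's lemma \cite[Proposition 2.5.4]{RZ} says that a generating $d$-tuple of a quotient of a $d$-generator profinite group lifts to a generating $d$-tuple. Lifting $(\rho(z_i))$ to $\wh K$, we obtain an epimorphism $\wh{K_0}\to\wh K$ that commutes with the maps to $\wh D$. Its source and target are isomorphic, and finitely generated profinite groups are Hopfian, so it is an isomorphism. Hence $\wh H\cong\wh\Lambda$.

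\subsection{Their conjugacy problems}
Let $w\in F$. The element $aw$ is conjugate to $a$ in $H$ if and only if it is conjugate in $G$ to $u^{-1}av$ for some $(u,v)\in M$. This means that $w=vu^{-1}$ for some $(u,v)\in M$, that is, $w\in R$. So the conjugacy problem in $H$ is unsolvable.

By \cite{BMV}, a semidirect product $G\rtimes K$ of free groups of finite rank has a solvable conjugacy problem provided one can decide, given $g,g'\in G$, whether some element of $K$ carries $g$ to a $G$-conjugate of $g'$. If $g$ is conjugate into $F$, then $K$ fixes its conjugacy class, and we need only test conjugacy in $G$. Otherwise $g$ is conjugate to a cyclically reduced word
$$a^{\epsilon_1}f_1\cdots a^{\epsilon_l}f_l\qquad(l\ge1,\ \epsilon_i=\pm1,\ f_i\in F),$$
in which $f_i\neq1$ whenever $\epsilon_{i+1}=-\epsilon_i$, indices being read modulo $l$. Two such words are conjugate exactly when their sequences $(\epsilon_i,f_i)$ differ by a cyclic shift.

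Up to conjugacy, $(u,v)\in D$ replaces each $f_i$ by $b_if_ic_i^{-1}$. Here $b_i$ is $v$ or $u$ according as $\epsilon_i$ is $1$ or $-1$, and $c_i$ is $u$ or $v$ according as $\epsilon_{i+1}$ is $1$ or $-1$. If $\epsilon_{i+1}=-\epsilon_i$ then $b_i=c_i$, so the word stays cyclically reduced. Since $\rho$ is onto, our question is whether one of at most $l$ explicit finite systems of equations in $u,v$ has a solution in $F$. Makanin's algorithm \cite{Mak} decides this, and Theorem \ref{B} is proved. \qed

\section{Finite Classifying Spaces: A Solution to Problem \ref{p3}}

Fix a prime $p$ and put $q=p+1$. The group in Theorem \ref{C} is
$$\G=\left\<a,b,s,t,u,y\ \left|\
\begin{array}{lll}
tbt^{-1}=b^q,& uau^{-1}=a^q,& (ab)y(ab)^{-1}=y^q,\\
sas^{-1}=ab^q,& [s,b]=1,& [s,t]=1
\end{array}\right.\right\>.$$
The endomorphism $\phi$ fixes $a,b,s,t,u$ and sends $y$ to $y^\ell$, where $\ell=1+q+\dots+q^{q-1}$.

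Write $c=ab$. The presentation is designed so that $c$ becomes conjugate to $a$ in every finite quotient. This restricts the order of $c$, and hence the order of $y$.

\subsection{The endomorphism}

\begin{lemma}\label{typeF}
The group $\G$ has a finite $3$-dimensional classifying space, and $\phi$ is not surjective.
\end{lemma}

\begin{proof}
The group $\<b,t\mid tbt^{-1}=b^q\>*\<a\>$ has a finite $2$-dimensional classifying space. Adjoining $s$ forms the mapping torus of an automorphism. Adjoining $u$ then forms an HNN extension $\Lambda$ along an infinite cyclic group. Finally
$$\G=\Lambda*_{\<c\>}(Y\rtimes\<c\>),$$
where $Y\cong\Z[1/q]$ and $Y\rtimes\<c\>=\<y,c\mid cyc^{-1}=y^q\>$. This proves the first assertion.

The image of $\phi$ is generated by $\Lambda$ and $\ell Y\rtimes\<c\>$. By the normal form theorem it meets $Y$ in $\ell Y$. This is a proper subgroup of $Y$, because $\ell>1$ is coprime to $q$.
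\end{proof}

\begin{lemma}\label{dense}
The map $\wh\phi:\wh\G\to\wh\G$ is an isomorphism.
\end{lemma}

\begin{proof}
Work in a finite quotient of $\G$. The elements $a$ and $b$ are conjugate to their $q$-th powers, so their orders are coprime to $q$. Choose $i$ with $b^{qi}=b$. Then $s^ias^{-i}=ab^{qi}=c$, so the order $e$ of $c$ is coprime to $q$.

The order of $y$ divides $q^e-1$. Now $\ell$ divides $q^q-1$, we have $\gcd(q^e-1,q^q-1)=q-1$, and $\ell\equiv1\pmod{q-1}$. So the order of $y$ is coprime to $\ell$, and $y$ is a power of $y^\ell$. Thus $\phi(\G)$ maps onto every finite quotient of $\G$. Hence $\wh\phi$ is surjective, and it is injective because $\wh\G$ is Hopfian.
\end{proof}

\subsection{Adjoining roots}
It remains to show that $\G$ is residually $p$. We rely on the following two theorems.

\begin{theorem}[Jaikin-Zapirain \cite{JZ}]\label{jz}
Free $\Q$-groups are residually torsion-free-nilpotent.
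\end{theorem}

The free $\Q$-group on a basis of a free group $F$ is an ascending union of amalgams. The first of these is obtained from $F$ by attaching a copy of $\Q$ along one representative of each conjugacy class of maximal cyclic subgroups \cite{Ba60,MR}. We need Theorem \ref{jz} only for this first amalgam.

\begin{theorem}[Chatzidakis \cite{Ch}]\label{ch}
Let $\theta$ be an automorphism of a subgroup $C$ of a finite $p$-group $\Pi$. Suppose that $\Pi$ has a chief series $\Pi=\Pi^0>\dots>\Pi^r=1$ such that $\theta(x)x^{-1}\in\Pi^{i+1}$ for all $i<r$ and $x\in C\cap\Pi^i$. Then the HNN extension of $\Pi$ defined by $\theta$ is residually $p$. In particular, $\Pi$ embeds in a finite $p$-group in which $\theta$ is induced by a conjugation.
\end{theorem}

Let $F$ be the free group on $a,b$ and put $X=\{b\}\cup\{ab^{qi}:i\in\Z\}$. The elements of $X\cup\{c\}$ are primitive, and their images in $H_1(F,\Q)$ are pairwise non-proportional. They therefore generate pairwise non-conjugate maximal cyclic subgroups, which form a malnormal family.

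Form $W$ from $F$ by amalgamating a copy $R_x$ of $\Z[1/q]$ along $\<x\>$ for each $x\in X$, with $x$ corresponding to $1$. The automorphism $a\mapsto ab^q$, $b\mapsto b$ permutes $X$, so it extends to an automorphism $\sigma$ of $W$ that fixes $R_b$ pointwise. Let $V=W\rtimes_\sigma\<s\>$.

\begin{lemma}\label{cent}
The centralisers of $a$, $b$ and $c$ in $V$ are $R_a$, $R_b\times\<s\>$ and $\<c\>$ respectively.
\end{lemma}

\begin{proof}
Consider the Bass--Serre tree of $W$. By malnormality, the fixed set of $x\in X$ is the star of the vertex with stabiliser $R_x$, and $c$ fixes only the vertex with stabiliser $F$. So the centralisers of $a,b,c$ in $W$ are $R_a,R_b,\<c\>$. As $s$ centralises $R_b$, the assertion about $b$ follows. The abelianisation of $F$ extends to a map $W\to\Q^2$. It shows that for $i\ne0$ the automorphism $\sigma^i$ moves the $W$-conjugacy classes of $a$ and $c$, so their centralisers in $V$ lie in $W$.
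\end{proof}

\begin{lemma}\label{Vj}
There are finite $p$-group quotients $V_j=(W/W_{(j)})\rtimes(\Z/p^{e_j})$ of $V$ such that each non-trivial element of $V$ survives in $V_j$ for all large $j$.
\end{lemma}

\begin{proof}
An element of a finite $p$-group has a unique $q$-th root, which is a power of that element. So every homomorphism from $F$ to a finite $p$-group extends uniquely to $W$, with the same image.

A non-trivial $w\in W$ lies in a subgroup $W'$ generated by $F$ and finitely many elements of the groups $R_x$. As $W$ embeds in a free $\Q$-group, $W'$ is residually torsion-free-nilpotent by Theorem \ref{jz}. Being finitely generated, it is residually $p$ \cite{Gr}. Choose a map from $W'$ to a finite $p$-group that does not kill $w$. Its restriction to $F$ extends to $W$, and by uniqueness of roots the extension agrees with the chosen map on $W'$. Hence $W$ is residually $p$.

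Let $W_{(j)}$ be the intersection of the normal subgroups of $W$ whose index divides $p^j$. There are finitely many of these, so the $W_{(j)}$ form a descending chain of characteristic subgroups of $p$-power index, with trivial intersection. The group $W/W_{(j)}$ is generated by $a$ and $b$, so $\sigma^p$ acts trivially on its Frattini quotient. Hence $\sigma$ has $p$-power order on $W/W_{(j)}$. Choose $e_j\ge j$ so that this order divides $p^{e_j}$.
\end{proof}

\subsection{Proof of Theorem \ref{C}}
By Lemmas \ref{typeF} and \ref{dense} it suffices to prove that $\G$ is residually $p$, since injectivity of $\phi$ then follows from that of $\wh\phi$.

We first describe $\G$ as the fundamental group of a different graph of groups. Starting from $V$:
\begin{itemize}
\item adjoin a stable letter $t$ that acts on $R_b\times\<s\>$ by $(x,s^i)\mapsto(x^q,s^i)$;
\item adjoin a stable letter $u$ that acts on $R_a$ by $x\mapsto x^q$;
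\item amalgamate with $Y\rtimes\<c\>$ along $\<c\>$.
\end{itemize}
The six relations of $\G$ hold in the resulting group. The map from $\G$ so defined has an inverse, which fixes the six generators, sends the $q^k$-th root of $b$ in $R_b$ to $t^{-k}bt^k$, and sends the $q^k$-th root of $ab^{qi}$ in $R_{ab^{qi}}$ to $s^iu^{-k}au^ks^{-i}$.

Next we pass to finite vertex groups. Bars denote images in $V_j$. Let $d_j$ be the order of $\bar c$. It is a power of $p$, it tends to infinity with $j$, and $q^{d_j}\equiv1\pmod{d_j}$. Replace $V$ by $V_j$, replace $Y\rtimes\<c\>$ by $(\Z/d_j)\rtimes\<\bar c\>$, and replace the edge groups by their images $\<\bar b\>\times\<\bar s\>$, $\<\bar a\>$ and $\<\bar c\>$. The actions of $t$ and $u$ descend to automorphisms of these images. We obtain a graph of finite $p$-groups whose fundamental group $G_j$ is a quotient of $\G$.

Suppose that $v\in V$ lies outside one of the three edge groups. By Lemma \ref{cent}, $v$ fails to commute with the corresponding element $b$, $a$ or $c$. By Lemma \ref{Vj} this persists in $V_j$ for large $j$, so $\bar v$ lies outside the image of that edge group, which is abelian. Similarly, since $d_j\to\infty$, an element of $Y\rtimes\<c\>$ outside $\<c\>$ has image outside $\<\bar c\>$ for large $j$. Thus a given reduced word stays reduced for large $j$. Non-trivial elements of the vertex groups also survive. So every non-trivial element of $\G$ survives in some $G_j$.

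Finally we show that $G_j$ is residually $p$. Choose a chief series of $V_j$ that passes through $W/W_{(j)}$, and let $\theta$ be the automorphism of $\<\bar b\>\times\<\bar s\>$ defined by $t$. Then $\theta(x)x^{-1}$ always lies in $W/W_{(j)}$, and it equals $x^p$ if $x$ itself lies there. So Theorem \ref{ch} embeds $V_j$ in a finite $p$-group $\Pi_1$ in which $\theta$ is induced by a conjugation. The automorphism $x\mapsto x^{p+1}$ of $\<\bar a\>$ satisfies the hypothesis of Theorem \ref{ch} for every chief series of $\Pi_1$. It is therefore induced by a conjugation in a finite $p$-group $\Pi_2\ge\Pi_1$.

Sending $t$ and $u$ to the conjugating elements and $y$ to $1$ defines a homomorphism $G_j\to\Pi_2$ that is injective on $V_j$. Its kernel acts on the Bass--Serre tree of $G_j$ with trivial edge stabilisers. It is thus a free product of a free group and finite $p$-groups, and so is residually $p$ \cite{Gr}. This kernel is normal of $p$-power index in $G_j$, so $G_j$ is residually $p$. Hence so is $\G$. \qed

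\end{document}
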